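\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Maximum Unit Interval Subgraphs of Interval Graphs:\\ A Proof of Fishburn's Semiorder Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an interval graph, the vertices are intervals of the line and adjacency means intersection. The graph is a unit interval graph if the intervals can be given a common length. Let $s(n)$ be the largest number such that every interval graph on $n$ vertices has an induced unit interval subgraph on $s(n)$ vertices; equivalently, every interval order on $n$ elements contains a semiorder on $s(n)$ elements. Fishburn conjectured in 1981 that $s(n)\log_2 n/n$ converges. We prove that it converges to $\log_2 3$. More precisely, $n/s(n)=\log_3 n-\log_3\log_3 n+O(1)$.
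\end{abstract}

\section{Introduction}

A graph is an \emph{interval graph} if it is the intersection graph of a finite family of intervals, and a \emph{unit interval graph} if these intervals can be chosen to have the same length. Declaring one interval smaller than another when it lies entirely to the left turns the two classes into \emph{interval orders} and \emph{semiorders}. Both are standard models of preference with intransitive indifference. In a semiorder the threshold of indifference is constant, while in an interval order it may vary \cite{fishburn85}. An interval order is a semiorder precisely when its incomparability graph is a unit interval graph, and we use the language of graphs throughout.

How much of an interval graph can always be represented with a single length? Let $s(n)$ be the largest integer such that every interval graph on $n$ vertices has an induced unit interval subgraph on $s(n)$ vertices. Fishburn~\cite{fishburn81} computed the first values of this function, and showed that $s(n)>n/\log_2 n$ for $n\ge 3$ and that $s(n)/n\to0$. He conjectured that $s(n)\log_2 n/n$ tends to a constant between $1$ and $3$. We prove this conjecture, identify the constant as $\log_2 3$, and obtain the second-order term as well.

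\begin{theorem}\label{thm:main}
As $n\to\infty$,
\[
 s(n)=\frac{n}{\log_3 n-\log_3\log_3 n+O(1)}.
\]
In particular, $s(n)\log_2 n/n\to\log_2 3$.
\end{theorem}

The lower bound on $s(n)$ follows from known results on vertex partitions. Gardi~\cite{gardi11} studied how many unit interval subgraphs are needed to partition an interval graph on $n$ vertices, and showed that about $\log_3 n$ are needed in the worst case. Jiang et al.~\cite{jiang21} determined the exact number, $\lfloor\log_3(2n+1)\rfloor$.

The extremal graphs for partitions do not give a matching upper bound. They are the comparability graphs of complete ternary trees, in which two thirds of the vertices form an independent set. If vertices are duplicated until all levels have the same size, then the union of two cliques is still almost twice as large as a level. Nor is there a general reason for the two problems to have the same answer. Unit interval graphs are the $K_{1,3}$-free interval graphs, and if $K_{1,3}$ is replaced by $K_{1,5}$, then the leading constants of the two problems differ (Proposition~\ref{prop:five}).

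Recently, Hajebi~\cite{hajebi26} answered a question of Seymour by constructing interval graphs in which every induced cograph has fewer than $64n/\log_2 n$ vertices. He takes equally many intervals of each length $1,2,4,\ldots$, and analyzes a subfamily by grouping its endpoints according to its maximal cliques. Our construction also has about equally many intervals at every scale, and we group endpoints in a similar way. To reach the exact constant we use all lengths, and we need an estimate that loses no constant factor.

\begin{theorem}\label{thm:construction}
There is a constant $C$ such that for every positive integer $k$, some interval graph on at least $k\log_3 k-Ck$ vertices has no induced unit interval subgraph on more than $k$ vertices.
\end{theorem}

This is optimal up to the value of $C$, because such a graph has at most $k\log_3k+k$ vertices (Proposition~\ref{prop:lower}).

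For the proof, we consider all intervals with endpoints in $\{1,\ldots,N\}$, and give an interval of length $\ell$ a weight slightly below $1/\ell$. The total weight is $N\ln N-O(N)$. When intervals are viewed as points of the plane, the clique path of a unit interval subgraph confines it to a staircase of rectangles. We show that these rectangles have total weight at most $N\ln 3$, with a small surplus left for each rectangle. The surplus pays for rounding the weights to integer multiplicities.

\section{Preliminaries}

All graphs are finite and simple. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$, and the star $K_{1,3}$ is called the \emph{claw}. Open and closed intervals define the same class of finite graphs. We call a family of intervals claw-free if its intersection graph is.

\begin{proposition}[Roberts \cite{roberts69}]\label{prop:roberts}
An interval graph is a unit interval graph if and only if it is claw-free.
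\end{proposition}

The next bound is a consequence of \cite[Lemma~1]{jiang21}. We include the argument because it shows where the base $3$ comes from.

\begin{proposition}\label{prop:lower}
If an interval graph on $n\ge1$ vertices has no induced unit interval subgraph on more than $k$ vertices, then $n\le k(\log_3k+1)$.
\end{proposition}
\begin{proof}
An independent set induces a unit interval graph, so the independence number $\alpha$ is at most $k$. In any interval model there are points $p_1<\cdots<p_\alpha$ such that every interval contains one of them. The \emph{level} of an interval is the largest $h$ such that it contains some $p_i$ with $3^h\mid i$. There are at most $\log_3k+1$ levels.

The intervals of level $h$ avoid the points $p_i$ with $3^{h+1}\mid i$. These points cut the line into pieces, and each piece contains at most two points $p_i$ with $3^h\mid i$. Thus every component of level $h$ is covered by two cliques, and is claw-free. By Proposition~\ref{prop:roberts}, each level has at most $k$ intervals.
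\end{proof}

For $K_{1,5}$-free parts, the worst-case size of a partition is $\lfloor\log_5(4n+1)\rfloor$ \cite{jiang21}, which guarantees a part with $(\ln5-o(1))\,n/\ln n$ vertices. The following observation, which is not used later, shows that this guarantee is not sharp.

\begin{proposition}\label{prop:five}
Every interval graph on $n$ vertices has an induced $K_{1,5}$-free subgraph on at least $(\ln\frac{27}{4}-o(1))\,n/\ln n$ vertices.
\end{proposition}
\begin{proof}
Take a model with all lengths in $[1,2n]$. Choose $u\in[\frac13,2n\ln n]$ at random with $\ln u$ uniform, and then a uniformly random translate of $u\mathbb Z$. Keep the intervals that contain one or two of its points. Each kept neighbor of a kept interval $I$ contains a point inside $I$ or the nearest point on one side of $I$. Hence at most four such neighbors are pairwise disjoint.

For given $u$, an interval of length $\rho u$ with $\rho\le3$ is kept with probability $\min(\rho,1,3-\rho)$. As $u$ varies, $\rho$ covers $[1/\ln n,3]$. The claim follows by taking expectations, since $\int_0^3\min(\rho,1,3-\rho)\,d\rho/\rho=\ln\frac{27}4$.
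\end{proof}

From now on fix an integer $N\ge2$, and let $[N]=\{1,\ldots,N\}$. A \emph{grid interval} is an open interval $(a,b)$ with $a<b$ in $[N]$; we identify it with the pair of its endpoints. A \emph{segment} is a nonempty set of consecutive integers in $[N]$. For segments $A$ and $B$, we write $A<B$ if $\max A<\min B$, and then denote by $d(A,B)$ the number of integers strictly between them. In this case $R=A\times B$ is a set of $|R|=|A||B|$ grid intervals, which we call a \emph{rectangle}.

For real numbers $t,x,y,d\ge0$, let
\[
 \kappa(t)=\frac1{(\sqrt t+10)^2}
 \qquad\text{and}\qquad
 W(x,y;d)=\int_0^x\!\!\int_0^y\kappa(d+\xi+\eta)\,d\eta\,d\xi .
\]
The \emph{weight} of a grid interval is $w(a,b)=W(1,1;b-a-1)$, and the weight of a set of grid intervals is the sum of their weights. Since $\kappa$ is decreasing, $W(x,y;d)$ is nonincreasing in $d$. If $\Phi''=\kappa$, then
\begin{equation}\label{eq:phi}
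 W(x,y;d)=\Phi(d+x+y)-\Phi(d+x)-\Phi(d+y)+\Phi(d).
\end{equation}

\begin{proposition}\label{prop:weights}
Let $A$ be a segment of size $x$.
\begin{enumerate}[(i)]
\item If $B>A$ is a segment of size $y$ and $d=d(A,B)$, then
\[
 w(A\times B)=W(x,y;d)\le\tfrac12W(x,x;d)+\tfrac12W(y,y;d).
\]
\item If $e\ge0$ is an integer and all elements of a set $S\subseteq[N]$ exceed $\max A+e$, then $w(A\times S)\le W(x,|S|;e)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For the equality in (i), cut the domain of integration into unit squares. By \eqref{eq:phi}, the inequality says that $2\Phi(d+x+y)\le\Phi(d+2x)+\Phi(d+2y)$, which holds because $\Phi$ is convex. For (ii), replace the $j$th smallest element of $S$ by $\max A+e+j$. No weight decreases, and the equality in (i) applies.
\end{proof}

\section{Covering}

This section is devoted to the following theorem. Its first term bounds the weight of a claw-free family, and its second term leaves room for rounding. We make no attempt to optimize the numerical constants other than $\ln 3$.

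\begin{theorem}\label{thm:cover}
Every claw-free set of grid intervals is contained in the union of a collection $\mathcal R$ of rectangles with
\[
 \sum_{R\in\mathcal R}\Big(w(R)+\frac{|R|^{1/4}}{1500}\Big)\le N\ln3 .
\]
\end{theorem}

Fix a nonempty claw-free set $F$ of grid intervals. Its members may be nested, but their positions on the clique path cannot be strictly nested. This classical fact (see \cite{fishburn85}) gives $F$ the shape of a staircase.

\begin{lemma}\label{lem:staircase}
There are segments $A_1<\cdots<A_q$ and $B_1<\cdots<B_q$, with $A_t<B_t$ for all $t$, that have the following properties. Write $A_t^\circ=A_t\setminus\{\min A_t\}$ and $B_t^\circ=B_t\setminus\{\max B_t\}$.
\begin{enumerate}[(i)]
\item No set $A_t^\circ$ meets a set $B_u$ or contains a right endpoint of a member of $F$. No set $B_t^\circ$ meets a set $A_u$ or contains a left endpoint of a member of $F$.
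\item For each $(a,b)\in F$ there is an index $t$ such that one of the following holds:
\begin{itemize}
\item $a\in A_t$, and $b\in B_t$ or $b\in B_{t+1}$;
\item $a\in A_t$, and $b$ is strictly between $B_t$ and $B_{t+1}$;
\item $b\in B_t$, and $a$ is strictly between $A_{t-1}$ and $A_t$.
\end{itemize}
\end{enumerate}
\end{lemma}
\begin{proof}
List the endpoints of the members of $F$ from left to right, putting right endpoints before left endpoints at the same position. The list splits into maximal runs of left endpoints and of right endpoints. Let $L_1,R_1,\ldots,L_m,R_m$ be the smallest segments containing these runs, in order. Then
\[
 \max L_i<\min R_i\qquad\text{and}\qquad\max R_i\le\min L_{i+1}.
\]
Consequently $L_i\setminus\{\min L_i\}$ meets no $R_j$, and $R_j\setminus\{\max R_j\}$ meets no $L_i$. We will choose the $A_t$ among the $L_i$ and the $B_t$ among the $R_j$, so (i) will hold.

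A member of $F$ has \emph{type} $[i,j]$ if its left endpoint is in $L_i$ and its right endpoint is in $R_j$. Here $i\le j$, and two members intersect if and only if their types do. There are no two members with types $[i,j]$ and $[i',j']$ such that $i<i'\le j'<j$. Otherwise, the second of them, a member ending in $R_i$, and a member starting in $L_j$ would be three pairwise disjoint neighbors of the first.

Let $[i_1,j_1],\ldots,[i_q,j_q]$ be the inclusion-minimal types that occur, ordered so that $i_1<\cdots<i_q$ and $j_1<\cdots<j_q$. The first is $[1,1]$ and the last is $[m,m]$, as witnessed by a member ending in $R_1$ and a member starting in $L_m$. Set $A_t=L_{i_t}$ and $B_t=R_{j_t}$.

The type $[i,j]$ of any member contains some $[i_t,j_t]$, and hence $i=i_t$ or $j=j_t$. If both equalities hold, then the member is in $A_t\times B_t$. If $i=i_t$ and $j>j_t$, then $t<q$, and $j\le j_{t+1}$ because $i<i_{t+1}$. If $j=j_t$ and $i<i_t$, then likewise $t>1$ and $i\ge i_{t-1}$. This proves (ii).
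\end{proof}

We call the $2q$ segments $A_t$ and $B_t$ the \emph{blocks}. Let $d_t=d(A_t,B_t)$ and $z_t=\max(|A_t|,|B_t|)$. An index $t$ is \emph{close} if $d_t<z_t$. For each close index $t$, the larger of $A_t$ and $B_t$ is \emph{major}, with a tie broken arbitrarily. No other block is major. The \emph{fans} of $A_t$ and $B_t$ are, respectively,
\begin{align*}
 P_t&=\{b\in[N]\mid \max B_t<b<\min B_{t+1}\}\setminus\bigcup_{u\text{ close}}A_u^\circ,\\
 Q_t&=\{a\in[N]\mid \max A_{t-1}<a<\min A_t\}\setminus\bigcup_{u\text{ close}}B_u^\circ,
\end{align*}
where $P_q=Q_1=\emptyset$. The collection $\mathcal R$ consists of
\begin{itemize}
\item the \emph{corners} $A_t\times B_t$ for $t\le q$ and $A_t\times B_{t+1}$ for $t<q$; and
\item the \emph{strips} $A_t\times S$, where $S$ is a maximal segment in $P_t$, and $S\times B_t$, where $S$ is a maximal segment in $Q_t$.
\end{itemize}
By Lemma~\ref{lem:staircase}, these rectangles cover $F$; see Figure~\ref{fig:cover}. The reflection $a\mapsto N+1-a$ exchanges the roles of the two kinds of blocks, which is the symmetry used below.

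\begin{figure}[ht]
\centering\small
\begin{tikzpicture}[scale=.95]
 \draw[dashed,gray] (0,0)--(5,5) node[right,black]{$a=b$};
 \draw[->] (0,0)--(5.2,0) node[right]{$a$};
 \draw[->] (0,0)--(0,5.2) node[above]{$b$};
 \draw[fill=black!40] (0,1.2) rectangle (1.2,1.8);
 \draw[fill=black!40] (0,3.6) rectangle (1.2,4.8);
 \draw[fill=black!40] (2.6,3.6) rectangle (3,4.8);
 \draw[fill=black!12] (0,1.8) rectangle (1.2,2.6);
 \draw[fill=black!12] (0,3) rectangle (1.2,3.6);
 \draw[fill=black!12] (1.8,3.6) rectangle (2.6,4.8);
 \draw[dotted] (1.2,2.6)--(2.6,2.6)--(2.6,3.6)
   (1.2,3)--(3,3)--(3,3.6) (1.2,1.8)--(1.8,1.8)--(1.8,3.6);
 \node[above] at (.6,4.8){$A_1$};
 \node[above] at (2.15,4.8){$Q_2$};
 \node[above] at (2.85,4.8){$A_2$};
 \node[left] at (0,1.5){$B_1$};
 \node[left] at (0,2.2){$P_1$};
 \node[left] at (0,3.3){$P_1$};
 \node[left] at (0,4.2){$B_2$};
\end{tikzpicture}
\caption{The corners (dark) and strips (light) when $q=2$ and both indices are close. The major blocks are $A_1$ and $B_2$. The block $A_2$ cuts the fan $P_1$ into two segments.}
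\label{fig:cover}
\end{figure}

The \emph{budget} of the block $A_t$ is
\[
 T(A_t)=
 \begin{cases}
 2|A_t|+|B_t|+|P_t|&\text{if $A_t$ is major},\\
 |A_t|+|P_t|&\text{otherwise}.
 \end{cases}
\]
Symmetrically, $T(B_t)$ is $2|B_t|+|A_t|+|Q_t|$ if $B_t$ is major, and $|B_t|+|Q_t|$ otherwise. All lower-order terms will be measured by
\[
 \Psi=\sum_Z\sqrt{T(Z)},
\]
where $Z$ runs over the $2q$ blocks.

\begin{lemma}\label{lem:budget}
We have $\sum_ZT(Z)\le2N+(\sqrt3-1)\Psi$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:staircase}(i) and the definition of the fans, the sets $A_t$, the sets $Q_t$, and the sets $B_u^\circ$ with $u$ close are pairwise disjoint subsets of $[N]$. The same holds for the sets $B_t$, the sets $P_t$, and the sets $A_u^\circ$ with $u$ close. Hence
\[
 \sum_t\big(|A_t|+|B_t|+|P_t|+|Q_t|\big)+\sum_{t\text{ close}}\big(|A_t|+|B_t|-2\big)\le2N .
\]
The left-hand side equals $\sum_ZT(Z)$ minus twice the number of close indices. If $t$ is close, then its major block has budget at least $3$ and its other block has budget at least $1$. Thus $2\le(\sqrt3-1)\big(\sqrt{T(A_t)}+\sqrt{T(B_t)}\big)$. Summing over the close indices completes the proof.
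\end{proof}

The next lemma converts budgets into weights, and it is the source of the constant $\ln3$. Let
\[
 \theta=\frac{\ln3}2\qquad\text{and}\qquad f(T)=T-\frac{10}{11}\sqrt T .
\]

\begin{lemma}\label{lem:integral}
For all $x\ge1$ and $\sigma\ge0$,
\begin{enumerate}[(i)]
\item $W(x,\sigma;0)+\frac12W(x,x;\sigma)\le\theta f(2x+\sigma)$; and
\item $W(x,\sigma;x)+\frac12W(x,x;x+\sigma)+\frac12W(x,x;x)\le\theta f(x+\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T=2x+\sigma$ in (i) and $T=x+\sigma$ in (ii). Define $W_0$ in the same way as $W$, with $1/t$ in place of $\kappa(t)$. It satisfies \eqref{eq:phi} with $\Phi_0(t)=t\ln t$, where $\Phi_0(0)=0$. We first show that both left-hand sides are at most $\theta T$ when $W$ is replaced by $W_0$.

For $r\ge0$, convexity gives $2\Phi_0(x)+\Phi_0(r)\ge3\Phi_0\big(\frac{2x+r}3\big)$. Therefore
\begin{equation}\label{eq:entropy}
\begin{split}
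 W_0(x,r;0)+\tfrac12W_0(x,x;r)
 &=\tfrac12\big(\Phi_0(2x+r)-2\Phi_0(x)-\Phi_0(r)\big)\\
 &\le\theta(2x+r).
\end{split}
\end{equation}
For (i), take $r=\sigma$. For (ii), take $r=x+\sigma$ and use
\begin{gather*}
 W_0(x,\sigma;x)=W_0(x,x+\sigma;0)-W_0(x,x;0),\\
 W_0(x,x;0)=2x\ln2,\qquad W_0(x,x;x)=(3\ln3-4\ln2)x .
\end{gather*}
The left-hand side of (ii), with $W_0$ for $W$, is then at most
\[
 \theta(3x+\sigma)-2x\ln2+(3\theta-2\ln2)x=\theta\sigma+x\ln\tfrac{27}{16}\le\theta(x+\sigma),
\]
because $(27/16)^2<3$.

In both cases, the integrals evaluate $\kappa$ only at points $t\le4T$. For $0<t\le4T$,
\[
 \kappa(t)\le\frac1{t+20\sqrt t}\le\frac1t\cdot\frac1{1+10/\sqrt T}.
\]
Since $T\ge1$, the original left-hand sides are at most
\[
 \frac{\theta T}{1+10/\sqrt T}=\theta\Big(T-\frac{10T}{\sqrt T+10}\Big)\le\theta f(T).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:weight}
We have $\sum_{R\in\mathcal R}w(R)\le N\ln3-\Psi/12$.
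\end{lemma}
\begin{proof}
We charge the weights of the rectangles to the blocks. A strip $A_t\times S$ is charged to $A_t$, and a strip $S\times B_t$ to $B_t$. If $t$ is close, then the corner $A_t\times B_t$ is charged to its major block. For every other corner $A\times B$, with $d=d(A,B)$, we charge $\frac12W(|A|,|A|;d)$ to $A$ and $\frac12W(|B|,|B|;d)$ to $B$. By Proposition~\ref{prop:weights}(i), the total charge is at least the total weight.

We claim that each block $Z$ is charged at most $\theta f(T(Z))$. By symmetry, it suffices to consider $Z=A_t$. Let $x=|A_t|$. If $t=q$, then the corner $A_t\times B_{t+1}$ does not exist, which only lowers the charge.

Case 1, $A_t$ is major. Let $\sigma=|B_t|+|P_t|$. By Proposition~\ref{prop:weights}(ii), the set $A_t\times(B_t\cup P_t)$ has weight at most $W(x,\sigma;0)$. Since $B_t\cup P_t$ lies between $A_t$ and $B_{t+1}$, we have $d(A_t,B_{t+1})\ge\sigma$. So the corner $A_t\times B_{t+1}$ contributes at most $\frac12W(x,x;\sigma)$. As $T(A_t)=2x+\sigma$, the claim follows from Lemma~\ref{lem:integral}(i).

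Case 2, $A_t$ is not major. Let $\sigma=|P_t|$. If $t$ is close, then $|B_t|\ge x$, and otherwise $d_t\ge x$. In either event,
\[
 \max B_t-\max A_t=d_t+|B_t|\ge x .
\]
It follows that $w(A_t\times P_t)\le W(x,\sigma;x)$ and that $d(A_t,B_{t+1})\ge x+\sigma$. Thus the corner $A_t\times B_{t+1}$ contributes at most $\frac12W(x,x;x+\sigma)$. The corner $A_t\times B_t$ contributes nothing if $t$ is close, and at most $\frac12W(x,x;x)$ otherwise. As $T(A_t)=x+\sigma$, the claim follows from Lemma~\ref{lem:integral}(ii).

By the claim and Lemma~\ref{lem:budget},
\[
 \sum_{R\in\mathcal R}w(R)\le\theta\Big(2N+(\sqrt3-1)\Psi-\frac{10}{11}\Psi\Big).
\]
It remains to note that $\frac{10}{11}-(\sqrt3-1)>\frac16$ and $\theta>\frac12$.
\end{proof}

A fan may be cut into many segments, and each strip will incur its own rounding error. However, only close indices cut a fan, and the sizes of their major blocks grow geometrically.

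\begin{lemma}\label{lem:size}
We have $\sum_{R\in\mathcal R}|R|^{1/4}\le123\Psi$.
\end{lemma}
\begin{proof}
We use the inequality $(xy)^{1/4}\le\frac12(\sqrt x+\sqrt y)$. Each block $Z$ is a side of at most two corners, and $|Z|\le T(Z)$. Hence the corners contribute at most $\Psi$. By symmetry, it suffices to show that the strips of the form $A_t\times S$ contribute at most $61\Psi$.

Fix $t$ with $P_t\neq\emptyset$, and let $S_0<S_1<\cdots<S_r$ be the maximal segments in $P_t$. We have $|A_t\times S_0|^{1/4}\le\sqrt{T(A_t)}$, and these terms sum to at most $\Psi$ over all $t$.

Suppose that $r\ge1$. For $j\ge1$, the integer just before $S_j$ was removed in the definition of $P_t$, while the next integer was not. It therefore equals $\max A_u$ for some close index $u$. Since $\max B_t<\max A_u<\min B_u$, we have $u>t$. Hence $S_j,\ldots,S_r$ all lie between $A_u$ and $B_u$, and in particular $|S_j|\le d_u<z_u$. Let $U_t$ be the set of the $r$ distinct indices $u$ obtained in this way. The sets $U_t$ are pairwise disjoint, because $u\in U_t$ implies that $\max A_u$ is strictly between $B_t$ and $B_{t+1}$.

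Let $p=\max S_r$. For every $u\in U_t$, the block $A_u$ is to the left of $p$ and the block $B_u$ is to the right of $p$. All these blocks are therefore pairwise disjoint. Moreover, as $d_u<z_u$, every element of $A_u\cup B_u$ is at distance less than $2z_u$ from $p$.

Now consider the indices $u\in U_t$ with $2^h\le z_u<2^{h+1}$, for an integer $h\ge0$. Their major blocks are disjoint, have size at least $2^h$, and lie at distance less than $2^{h+2}$ from $p$. So there are at most eight such indices. Choose $u(t)\in U_t$ with $z_{u(t)}$ maximum. Then
\[
 \sum_{u\in U_t}z_u^{1/4}
 \le\sum_{h:\,2^h\le z_{u(t)}}8\cdot2^{(h+1)/4}
 \le\frac{8\cdot2^{1/4}}{1-2^{-1/4}}\,z_{u(t)}^{1/4}
 \le60\,z_{u(t)}^{1/4},
\]
and consequently
\[
 \sum_{j=1}^r|A_t\times S_j|^{1/4}\le60\big(|A_t|\,z_{u(t)}\big)^{1/4}\le30\sqrt{|A_t|}+30\sqrt{z_{u(t)}} .
\]
The indices $u(t)$ are distinct, and $z_{u(t)}$ is at most the budget of the major block of $u(t)$. The right-hand sides thus sum to at most $60\Psi$ over all $t$.
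\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
For the empty set, take the empty collection. Otherwise, the collection $\mathcal R$ defined above covers the set, and the inequality follows from Lemmas~\ref{lem:weight} and~\ref{lem:size} because $123/1500<1/12$.
\end{proof}

\section{Construction}

It remains to turn weights into multiplicities. The smallest weight is about $1/N$. Scaling all weights up to at least $1$ would produce more than $N^2$ vertices, and would lose a factor of two in Theorem~\ref{thm:construction}. We scale by a constant instead, and round so that every rectangle has a small error.

The next lemma is a variant of the rounding argument of Beck and Fiala~\cite{beckfiala81}, in which the allowed error depends on the set. We apply it to dyadic boxes, as Beck~\cite{beck81} did for axis-parallel rectangles. For a matrix $v$ and a set $X$ of positions, $v(X)$ denotes the sum of the entries in $X$.

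\begin{lemma}\label{lem:rounding}
For every nonnegative real $N\times N$ matrix $v$, one can round each entry up or down to obtain an integer matrix $\mu$ such that, for all segments $A$ and $B$,
\[
 \big|\mu(A\times B)-v(A\times B)\big|\le6400\,(|A||B|)^{1/4}.
\]
\end{lemma}
\begin{proof}
A segment is \emph{dyadic} if it has the form $\{i2^h+1,\ldots,(i+1)2^h\}$ for integers $i,h\ge0$. A \emph{box} is a product of two dyadic segments. For a box $X$, let $\tau(X)=40|X|^{1/4}$. Put $g=\sum_{h\ge0}2^{-h/4}$, so that $g^2<40$. A position belongs to at most one box with given side lengths. Hence the sum of $1/\tau(X)$ over the boxes containing it is at most $g^2/40<1$.

Start with $\mu=v$. Call a position \emph{free} if its current entry is not an integer, and call a box $X$ \emph{active} if it has more than $\tau(X)$ free positions. Suppose that the set $E$ of free positions is nonempty. The number of active boxes is at most
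\[
 \sum_X\frac{|X\cap E|}{\tau(X)}<|E| .
\]
So there is a nonzero matrix supported on $E$ whose sum over every active box is zero. Move $\mu$ in this direction until some free entry first becomes an integer, and repeat.

Integer entries are never changed, so the process ends with every entry rounded up or down. The sum over a box $X$ is preserved as long as $X$ is active. Afterward at most $\tau(X)$ of its entries change, each by less than $1$ in total. Thus $|\mu(X)-v(X)|\le\tau(X)$ for every box $X$.

The maximal dyadic segments contained in a segment $A$ partition $A$, and at most two of them have any given size. The fourth roots of their sizes therefore sum to at most $2g|A|^{1/4}$. Partitioning $B$ in the same way, we see that the error on $A\times B$ is at most
\[
 40\cdot2g|A|^{1/4}\cdot2g|B|^{1/4}\le6400\,(|A||B|)^{1/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
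Let $K=6400\cdot1500$ and $N=\lfloor k/(K\ln3)\rfloor$. By taking $C$ large enough, we may assume that $N\ge2$. Apply Lemma~\ref{lem:rounding} to the matrix with $v(a,b)=Kw(a,b)$ for $a<b$ and $v(a,b)=0$ otherwise. Let $G$ be the intersection graph of the family that has $\mu(a,b)$ copies of each grid interval $(a,b)$.

Consider an induced unit interval subgraph $H$ of $G$, and let $F$ be the set of grid intervals that have a copy in $H$. The intersection graph of $F$ is an induced subgraph of $H$, so $F$ is claw-free. With $\mathcal R$ given by Theorem~\ref{thm:cover},
\[
 |V(H)|\le\sum_{R\in\mathcal R}\mu(R)
 \le K\sum_{R\in\mathcal R}\Big(w(R)+\frac{|R|^{1/4}}{1500}\Big)
 \le KN\ln3\le k .
\]

We now count the vertices of $G$. There are $N-\ell$ grid intervals of length $\ell$, and each has weight at least $\kappa(\ell+1)=1/\ell-O(\ell^{-3/2})$. Their total weight is thus at least
\[
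 \sum_{\ell=1}^{N-1}(N-\ell)\Big(\frac1\ell-O(\ell^{-3/2})\Big)=N\ln N-O(N).
\]
By Lemma~\ref{lem:rounding} with $A=B=[N]$, rounding changes the sum of all entries by $O(\sqrt N)$. Since $K$ is an absolute constant,
\[
 |V(G)|\ge KN\ln N-O(N)=k\log_3k-O(k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=s(n)$. Proposition~\ref{prop:lower} gives $n\le s(\log_3s+1)$, and in particular $s\to\infty$. For $s\ge2$, take the graph of Theorem~\ref{thm:construction} with $k=s-1$. It has fewer than $n$ vertices, since otherwise any $n$ of its vertices would induce an interval graph contradicting the definition of $s$. Hence $n>(s-1)\log_3(s-1)-C(s-1)$. Together, the two bounds give
\[
 n/s=\log_3s+O(1).
\]
Taking logarithms, we get $\log_3n=\log_3s+\log_3\log_3s+o(1)$, and hence $\log_3\log_3s=\log_3\log_3n+o(1)$. Therefore
\[
 n/s=\log_3n-\log_3\log_3n+O(1).\qedhere
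\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{beck81}
J.~Beck.
\newblock Balanced two-colorings of finite sets in the square I.
\newblock \emph{Combinatorica}, 1:327--335, 1981.

\bibitem{beckfiala81}
J.~Beck and T.~Fiala.
\newblock ``Integer-making'' theorems.
\newblock \emph{Discrete Applied Mathematics}, 3:1--8, 1981.

\bibitem{fishburn81}
P.~C. Fishburn.
\newblock Maximum semiorders in interval orders.
\newblock \emph{SIAM Journal on Algebraic and Discrete Methods}, 2:127--135, 1981.

\bibitem{fishburn85}
P.~C. Fishburn.
\newblock \emph{Interval Orders and Interval Graphs: A Study of Partially Ordered Sets}.
\newblock Wiley, 1985.

\bibitem{gardi11}
F.~Gardi.
\newblock On partitioning interval graphs into proper interval subgraphs and related problems.
\newblock \emph{Journal of Graph Theory}, 68:38--54, 2011.

\bibitem{hajebi26}
S.~Hajebi.
\newblock Cographs in chordal graphs.
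\newblock arXiv:2610.30299, 2026.

\bibitem{jiang21}
R.~Jiang, K.~Jiang, and M.~Jiang.
\newblock Partitioning an interval graph into subgraphs with small claws.
\newblock arXiv:2109.11498, 2021.

\bibitem{roberts69}
F.~S. Roberts.
\newblock Indifference graphs.
\newblock In F.~Harary, editor, \emph{Proof Techniques in Graph Theory}, pages 139--146. Academic Press, 1969.

\end{thebibliography}

\end{document}
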